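\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\begin{document}

\title{Shape oscillations in non-degenerate gases - exact crossover law and bounds on the crossover point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $M=0$ monopole-quadrupole oscillation of a harmonically trapped classical gas, using the linearized Boltzmann equation with the full $s$-wave collision integral. Its crossover from collisionless to hydrodynamic behavior is usually described by a formula with a single relaxation time $\tilde\tau$. We derive the exact law that replaces this formula. For commensurate trap frequencies the driven response is determined by a probability distribution that does not depend on the density, and its continued fraction converges geometrically at every density. The true relaxation time is longer, and the crossover more gradual, than the usual formula predicts. For the Laplace transform of the oscillation we obtain upper and lower bounds in closed form. In an elongated trap they limit the error of the usual formula in the effective frequency to $3.5\%$ at all densities. They also place the crossover point, defined through this transform, at $0.78<2\omega_z\tilde\tau_0<0.92$ instead of $1$.
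\end{abstract}

\maketitle

\section{Introduction}

Shape oscillations are a standard probe of collisional hydrodynamics in dilute trapped gases. In an elongated thermal cloud with axial trap frequency $\omega_z$, the lowest $M=0$ mode oscillates at $2\omega_z$ if collisions are rare and at $\sqrt{12/5}\,\omega_z$ if they maintain local equilibrium \cite{Griffin,Kagan}. Most experiments operate between these limits. Their interpretation therefore rests on a theory of the crossover.

Kavoulakis, Pethick and Smith proposed an interpolation with one relaxation time \cite{KPS1}. It follows from the Boltzmann equation when the distribution is restricted to a Gaussian form \cite{GZDS,AlKhawaja,Pedri}. After first observations with sodium \cite{Stamper}, Buggle, Pedri, von Klitzing and Walraven measured the full crossover with $^{87}$Rb \cite{Buggle}. They found agreement with the interpolation and located the crossover point at $2\omega_z\tilde\tau_0=1.0(1)$, with an additional $30\%$ uncertainty in the density. The Gaussian theory gives $2\omega_z\tilde\tau_0=1$.

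This theory is known not to be exact. In the simulations of Gu\'ery-Odelin \textit{et al.} the fitted relaxation time was always longer than predicted, by $5(6)\%$ in a cigar-shaped trap and by about $25\%$ in a disk \cite{GZDS}. Lepers \textit{et al.} found $30\%$ for fermions in a spherical trap \cite{Lepers}. They traced the effect to the position dependence of the collision rate and reproduced it with fourth-order moments, an approach continued in Refs.~\cite{Chiacchiera1,Chiacchiera2}. The dilute edge of the cloud has also been treated with a cutoff \cite{KPS2} and with a local relaxation time \cite{BruunSmith}. To our knowledge, none of these approximations comes with an error bound in the crossover region.

In this paper we treat the crossover without a closure approximation. The exact law is Eq.~(\ref{law}), and Eqs.~(\ref{series}) and (\ref{rate}) give expansions that converge at every density. We then bound the exact relaxation time from both sides, Eqs.~(\ref{lower}) and (\ref{upper}), and obtain an interval for the crossover point that excludes the Gaussian value. The tools are adapted from other problems. We use a projection in the manner of Mori \cite{Mori}, and a spectral representation of the type known for composites \cite{Bergman,Golden} and for advective diffusion \cite{Avellaneda}. Our variational inequalities are related to those of Refs.~\cite{Cercignani,Fannjiang}.

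\section{Background}

We consider atoms with an isotropic, energy-independent cross section $\sigma$ in a harmonic trap with frequencies $\omega_x=\omega_y=\omega_\rho$ and $\omega_z$. The central density is $n_0$. Velocities are measured in units of $v_T=(k_BT/m)^{1/2}$ and positions by $q_j=\omega_jr_j/v_T$. The equilibrium distribution $f_0$ is then the standard Gaussian in $(\mathbf q,\mathbf v)$. We denote its averages by $\langle\cdots\rangle$, and set $(\phi,\psi)=\langle\phi^*\psi\rangle$ and $\|\phi\|^2=(\phi,\phi)$.

For $f=f_0(1+h)$ the linearized Boltzmann equation reads
\begin{equation}
\partial_th+\cT h+\cL h=0,
\end{equation}
where $\cT=\sum_j\omega_j(v_j\partial_{q_j}-q_j\partial_{v_j})$ is anti-Hermitian. The collision operator is defined by the form $D(\phi,\psi)=(\phi,\cL\psi)$, with $D(\phi)\equiv D(\phi,\phi)$ given by
\begin{equation}
D(\phi)=\tfrac14n_0\sigma v_T\big\langle e^{-q^2/2}|\mathbf v-\mathbf v_1|\,|\phi+\phi_1-\phi'-\phi_1'|^2\big\rangle .
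\label{D}
\end{equation}
The average includes the partner velocity $\mathbf v_1$ and the scattering direction. The form vanishes precisely on the collision invariants $A(\mathbf q)+\mathbf B(\mathbf q)\cdot\mathbf v+C(\mathbf q)v^2$.

Let $Y_2(\mathbf v)=2v_z^2-v_\rho^2$, and let $S=Y_2/\sqrt{12}$ be the normalized stress. The relaxation time of the Gaussian theory is \cite{GZDS}
\begin{equation}
\tau^{-1}=D(S)=\tfrac45\sqrt{2/\pi}\;n_0\sigma v_T .
\label{tau}
\end{equation}
With $\mathbf V=(\mathbf v+\mathbf v_1)/\sqrt2$ and $\mathbf u=(\mathbf v-\mathbf v_1)/\sqrt2$, a collision only randomizes the direction of $\mathbf u$. Hence
\begin{equation}
\tau D(\phi)=\big\langle w(q)\,(u/\bar u)\,|\Xi_\phi|^2\big\rangle ,
\label{Xi}
\end{equation}
where $\Xi_\phi$ is $\phi+\phi_1$ minus its average over that direction, $w=2^{3/2}e^{-q^2/2}$ and $\bar u=\frac{16}5\sqrt{2/\pi}$. Note that $\tau\cL$ contains no parameters.

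The $M=0$ oscillations involve the space $\cM$ spanned by $q_z^2-1$, $q_\rho^2-2$, $q_zv_z$, $\mathbf q_\rho\cdot\mathbf v_\rho$, $v^2-3$ and $S$. This space is invariant under $\cT$, and the first five functions are collision invariants. The Gaussian theory restricts $h$ to $\cM$. Let $X_j$, $U_j$ and $W_j$ be the deviations of the mean values of $q_j^2$, $q_jv_j$ and $v_j^2$. If the axial spring constant is multiplied by $1+\epsilon(t)$, one obtains
\begin{align}
\dot X_j&=2\omega_jU_j,\qquad \dot U_j=\omega_j(W_j-X_j-\epsilon\,\delta_{jz}),\nonumber\\
\dot W_j&=-2\omega_jU_j-\Big(W_j-\tfrac13\textstyle\sum_iW_i\Big)/\tau .
\label{moments}
\end{align}

We define an effective frequency $\Omega(s)$ through the Laplace transform of the axial response,
\begin{equation}
\hat X_z(s)=-\frac{2\omega_z^2\,\hat\epsilon(s)}{s^2+\Omega^2(s)} .
\label{Omega}
\end{equation}
This definition involves no model and no fit. Solving Eqs.~(\ref{moments}) gives $\Omega=\Omega_G$, with
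\begin{equation}
\Omega_G^2=4\omega_z^2-\frac{\Delta}{1+s\tilde\tau},
\label{Gauss}
\end{equation}
where $\tilde\tau=\kappa\tau$, $\Delta=4\kappa\omega_z^2/3$ and
\begin{equation}
\kappa^{-1}=1-\frac{2\omega_\rho^2}{3(s^2+4\omega_\rho^2)} .
\end{equation}
In an elongated trap $\kappa=6/5$ and $\Delta=8\omega_z^2/5$. The condition $\omega^2=\Omega_G^2(-i\omega)$ is then the crossover formula tested in Ref.~\cite{Buggle}.

We define the crossover point as the density at which $\Omega^2(s=2\omega_z)$ lies halfway between its collisionless and hydrodynamic values. For Eq.~(\ref{Gauss}) this gives $2\omega_z\tilde\tau_0=1$, the same condition as in Ref.~\cite{Buggle}.

\section{Exact crossover law}

Let $Q$ project onto the orthogonal complement of $\cM$; it commutes with $\cT$. With the free propagator $G=(s+\cT)^{-1}$ we define
\begin{equation}
H(s)=\tau\,\cL^{1/2}QG\,\cL^{1/2},\qquad e=(\tau\cL)^{1/2}S .
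\end{equation}
Both are independent of the density, and $\|e\|=1$. For $\mathrm{Re}\,s\ge0$ the Hermitian part of $H$ is non-negative.

\subsection{Collisions along a free orbit}

Although $\cL$ is unbounded, $H$ is bounded. The reason is that a fast atom spends little time inside the cloud.

Equation~(\ref{Xi}) expresses $D$ as a variance of $\phi+\phi_1$. Bounding the variance by the mean square gives $\cL\le2\nu_c$, where $\nu_c(\mathbf q,\mathbf v)$ is the collision rate of a single atom. From Eq.~(\ref{tau}),
\begin{equation}
\tau\nu_c\le\tfrac58\sqrt{2\pi}\,e^{-q^2/2}\Big(\textstyle\sum_j|v_j|+\sqrt{8/\pi}\Big).
\end{equation}
Take a time interval of length $t_p$, at least as long as each trap period. It is covered by at most $\omega_jt_p/\pi$ periods of the coordinate $q_j$. Since $|v_j|\,dt=|dq_j|/\omega_j$, each period contributes at most $2\sqrt{2\pi}/\omega_j$ to $\int e^{-q^2/2}|v_j|\,dt$. Therefore, on every orbit,
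\begin{equation}
\int_t^{t+t_p}\tau\nu_c\,dt'\le10\,t_p .
\label{orbit}
\end{equation}

Now write $G=\int_0^\infty e^{-st}e^{-t\cT}dt$ and split the integral into intervals of length $t_p$. The Cauchy-Schwarz inequality along the orbit and the invariance of $f_0$ show that the $k$th interval $(k=0,1,\dots)$ contributes at most $10\,t_pe^{-kt_p\mathrm{Re}\,s}$ to the norm of $\tau\nu_c^{1/2}G\nu_c^{1/2}$. Inserting $Q$ in $H$ only subtracts the rank-one term $(S,GS)\,|e)(e|$. We find
\begin{equation}
\|H\|\le\Lambda=\frac{21\,t_p}{1-e^{-t_p\mathrm{Re}\,s}}\qquad(\mathrm{Re}\,s>0).
\end{equation}
If $t_p$ is a common period of the axial and radial motion, the sum over intervals is exactly geometric. We may then take
\begin{equation}
\Lambda=\frac{21\,t_p}{|1-e^{-st_p}|}\qquad(\mathrm{Re}\,s\ge0).
\label{Lambda}
\end{equation}
In that case $H$ extends analytically to all real frequencies, $s=-i\omega$, except the multiples of $2\pi/t_p$.

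\subsection{Elimination of the higher moments}

For $\mathrm{Re}\,s>0$ the operator $\tau+H$ has a bounded inverse. We define the exact relaxation time $\tau_*$ by
\begin{equation}
1/\tau_*(s)=\big(e,[\tau+H(s)]^{-1}e\big).
\label{taustar}
\end{equation}
To see its meaning, put $\zeta=\tau^{1/2}(\tau+H)^{-1}e$ and $\xi=-QG\cL^{1/2}\zeta$. The vector $\xi$ has finite norm, because $\tau\,\mathrm{Re}\,s\,\|\xi\|^2=\mathrm{Re}(\zeta,H\zeta)$. The function $y=S+\xi$ satisfies $\cL^{1/2}y=\zeta$. Projecting $\cL y$ onto $\cM$ and onto its complement gives
\begin{equation}
\cL y+(s+\cT)\xi=S/\tau_* ,\qquad\xi\perp\cM .
\label{y}
\end{equation}
For any $h_1\in\cM$, the function $h=h_1+(S,h_1)\xi$ therefore obeys
\begin{equation}
(s+\cT+\cL)h=(s+\cT)h_1+(S,h_1)S/\tau_* .
\end{equation}
The right-hand side is the operator of Eqs.~(\ref{moments}) with $\tau$ replaced by $\tau_*$. The driving term lies in $\cM$, and the solution is unique because $\cL\ge0$. Thus, without approximation,
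\begin{equation}
\Omega^2(s)=4\omega_z^2-\frac{\Delta}{1+\kappa s\,\tau_*(s)} .
\label{exact}
\end{equation}

From the definitions we also have
\begin{equation}
D(S,y)=\frac1{\tau_*},\qquad D(y)+\mathrm{Re}\,s\,\|\xi\|^2=\mathrm{Re}\frac1{\tau_*} .
\label{energy}
\end{equation}
Since $|D(S,y)|^2\le D(y)/\tau$, it follows that
\begin{equation}
\mathrm{Re}\,\tau_*(s)\ge\tau
\label{longer}
\end{equation}
for every density and aspect ratio.

Equation~(\ref{taustar}) can be expanded without requiring the density to be low. With $\beta=\tau/(\tau^2+\Lambda^2)$, the non-negative Hermitian part of $H$ implies
\[
\|1-\beta(\tau+H)\|^2\le(1-\beta\tau)^2+\beta^2\Lambda^2=\frac{\Lambda^2}{\tau^2+\Lambda^2}.
\]
Hence the series
\begin{equation}
\frac1{\tau_*}=\beta\sum_{k\ge0}\big(e,[1-\beta(\tau+H)]^ke\big)
\label{series}
\end{equation}
converges geometrically for all $\tau>0$. Each term is a finite combination of Gaussian integrals over collisions joined by free flights.

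\subsection{Driven oscillations}

We now take commensurate trap frequencies and $s=-i\omega$, where $0<\omega<\omega_\rho$ and $\omega$ is not a multiple of $2\pi/t_p$. Then $\kappa>0$ and $sG$ is Hermitian. So is the bounded, density-independent operator
\begin{equation}
\cK=|e)(e|+\kappa sH .
\end{equation}
The inversion formula for a rank-one perturbation gives $(1+\kappa s\tau_*)^{-1}=(e,[\cK+s\tilde\tau]^{-1}e)$. Let $p_\omega$ be the spectral distribution of $\cK$ in the state $e$. We arrive at the exact crossover law
\begin{equation}
\Omega^2(-i\omega)=4\omega_z^2-\Delta\int\frac{dp_\omega(\lambda)}{\lambda-i\omega\tilde\tau} .
\label{law}
\end{equation}
Here $p_\omega$ is a probability distribution on $|\lambda|\le\Lambda'=1+\kappa\omega\Lambda$. It depends only on $\omega/\omega_z$ and $\omega_\rho/\omega_z$, so the density enters through $\tilde\tau$ alone. The Gaussian formula corresponds to placing all weight at $\lambda=1$.

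The true distribution is never concentrated at a single point. If it were, $e$ would be an eigenvector of $H$. With $r=\tau Q\cL S$, the function $Gr$ would then be a multiple of $S$ plus a collision invariant. Consequently $r=(s+\cT)Gr$ would be a polynomial of degree at most three in $\mathbf v$. But Eq.~(\ref{Xi}) gives $(r,(v^2-7)S)=1/2$ (see Sec.~\ref{sec:lower}), and $(v^2-7)S$ is orthogonal to all such polynomials.

Denote the integral in Eq.~(\ref{law}) by $F(z)$, with $z=\omega\tilde\tau\propto1/n_0$. Then $\mathrm{Im}\,F=z\int dp_\omega/|\lambda-iz|^2$. The Cauchy-Schwarz and triangle inequalities give $z|F|^2\le\mathrm{Im}\,F$ and $|zF'|\le\mathrm{Im}\,F$, with equality only for a single point. Therefore
\begin{equation}
\mathrm{Re}\,\tau_*(-i\omega)>\tau,\qquad
\Big|\frac{\partial\Omega^2}{\partial\ln n_0}\Big|<-\mathrm{Im}\,\Omega^2 .
\label{steep}
\end{equation}
The Gaussian formula turns both relations into equalities. For a given absorption it is thus the steepest crossover compatible with Eq.~(\ref{law}), and the real gas is strictly more gradual.

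Tridiagonalizing $\cK$, starting from $e$, yields
\begin{equation}
F=\cfrac1{\alpha_0-iz-\cfrac{\gamma_1^2}{\alpha_1-iz-\cdots}}
\label{cf}
\end{equation}
with real, density-independent coefficients. Its $n$th truncation $F_n$ is the $n$-point Gauss quadrature for $p_\omega$, which is exact for polynomials of degree $2n-1$ \cite{Akhiezer}. One such polynomial is
\[
\frac{1-T_{2n}(\lambda/\Lambda')/T_{2n}(iz/\Lambda')}{\lambda-iz},
\]
with $T_{2n}$ the Chebyshev polynomial. On $|\lambda|\le\Lambda'$ it differs from $1/(\lambda-iz)$ by at most $1/|z\,T_{2n}(iz/\Lambda')|$. Since both $p_\omega$ and the quadrature have unit weight,
\begin{equation}
|F-F_n|\le\frac{2}{z\cosh[2n\,\mathrm{arsinh}(z/\Lambda')]} .
\label{rate}
\end{equation}
The constant in Eq.~(\ref{Lambda}) is crude, but it is not needed to control a computation. Every tail of Eq.~(\ref{cf}) lies in the disk with diameter $[0,i/z]$. The known coefficients map this disk onto a disk that contains $F$.

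\section{Bounds on the relaxation time}

In this section $s$ is real and positive, and the ratio $\omega_\rho/\omega_z$ is arbitrary unless stated otherwise.

\subsection{Variational inequalities}

Multiplying Eq.~(\ref{y}) by a real function $\phi\perp\cM$ gives
\begin{equation}
D(\phi,y)+(s\phi-\cT\phi,\xi)=0 .
\label{test}
\end{equation}
We add this to $D(S,y)=1/\tau_*$ and apply the Cauchy-Schwarz inequality, using the second of Eqs.~(\ref{energy}). The result is
\begin{equation}
1/\tau_*\le D(S+\phi)+s\|\phi\|^2+\|\cT\phi\|^2/s .
\label{var1}
\end{equation}

Next let $\chi$ be even under $\mathbf v\to-\mathbf v$, with $(\cL\chi,S)=1$, and let $\psi\perp\cM$ be odd. Then $1=D(\chi,y)-(Q\cL\chi,\xi)$. Subtracting Eq.~(\ref{test}) for $\psi$ gives
\[
1=D(\chi-\psi,y)-(Q\cL\chi-\cT\psi+s\psi,\xi).
\]
We apply the same inequality. The cross terms vanish by parity, leaving
\begin{equation}
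\tau_*\le D(\chi)+D(\psi)+s\|\psi\|^2+\|Q\cL\chi-\cT\psi\|^2/s .
\label{var2}
\end{equation}

To evaluate these expressions we write $\wick{P}$ for the Hermite polynomial with homogeneous leading part $P$. Different monomials give orthogonal functions, and $\|\wick{\prod_i x_i^{k_i}}\|^2=\prod_i k_i!$. Rotations act directly on $P$; this includes the free motion and the change of variables to $(\mathbf V,\mathbf u)$. We also use
\begin{align*}
E_j&=(v_j^2+q_j^2)/2,\quad C_j=(v_j^2-q_j^2)/2\quad(j=z,\rho),\\
\ell&=q_xv_y-q_yv_x .
\end{align*}
In free motion $E_j$ and $\ell$ are conserved, and $C_j$ oscillates at $2\omega_j$.

\subsection{Lower bound}
\label{sec:lower}

Guided by the role of fourth-order moments \cite{Lepers}, we use a multiple of
\begin{equation}
\phi=\wick{2q_z^2v_z^2+\tfrac12q_z^4+E_\rho(3v_z^2-q_z^2)-E_\rho^2-\ell^2}.
\end{equation}
This function is invariant under the radial motion, so that
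\[
\cT\phi=\omega_z\wick{4q_zv_z^3-2q_z^3v_z-8E_\rho q_zv_z}.
\]
Its norms are $\|\phi\|^2=16+6+40+32=94$ and $\|\cT\phi\|^2=248\,\omega_z^2$.

Up to collision invariants, $\phi$ equals $\wick{P+\frac56q^2Y_2-\mu}$, where $\mu=\ell^2-q_\rho^2v_\rho^2/2$ and
\[
P=\tfrac32v_z^2v_\rho^2-\tfrac14v_\rho^4=-\tfrac1{20}Y_4+\tfrac16v^2Y_2+\tfrac1{15}v^4 .
\]
The polynomial $Y_4=8v_z^4-24v_z^2v_\rho^2+3v_\rho^4$ is harmonic, with $\|Y_4\|^2=6720$. The function $\mu$ is harmonic in both $\mathbf q$ and $\mathbf v$, with $\|\mu\|^2=8$. Substituting $(\mathbf V\pm\mathbf u)/\sqrt2$ for the velocities gives four mutually orthogonal terms,
\begin{align}
\Xi_\phi={}&\tfrac14\big(u_iu_j-\tfrac13u^2\delta_{ij}\big)\wick{\partial_i\partial_jP(\mathbf V)}-\tfrac1{40}Y_4(\mathbf u)\nonumber\\
&+\big[\tfrac1{12}(u^2-7)+\tfrac56(q^2-3)\big]Y_2(\mathbf u)-\mu(\mathbf q,\mathbf u).
\end{align}

The averages in Eq.~(\ref{Xi}) are elementary. A squared harmonic of degree $l$ gives $u$ the distribution of the length of a Gaussian vector in $3+2l$ dimensions. The mean of $u/\bar u$ is then $1$ for $l=2$ and $80/63$ for $l=4$. For $l=2$ the extra factor $u$ raises the dimension to eight, so $u^2-7$ has mean $1$ and mean square $17$. The weight $w$ halves the variance of $\mathbf q$, so $q^2-3$ has mean $-3/2$ and mean square $15/4$. With $\|\wick{P}\|^2=22$ and $\|\wick{\nabla^2P}\|^2=76$, the four terms contribute
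\begin{align}
\tau D(\phi)={}&\tfrac18\big(12\cdot22-\tfrac{76}3\big)+\tfrac{6720}{1600}\cdot\tfrac{80}{63}\nonumber\\
&+12\big(\tfrac{17}{144}-\tfrac5{24}+\tfrac{125}{48}\big)+2=\tfrac{202}3 .
\end{align}
Only the third term overlaps with $\Xi_S=S(\mathbf u)$, which gives $\tau D(S,\phi)=\sqrt{12}\,(\frac1{12}-\frac54)=-7/\sqrt3$. In the same way $\tau D(S,(v^2-7)S)=1/2$, as used above.

Minimizing Eq.~(\ref{var1}) over the amplitude of $\phi$, we obtain
\begin{equation}
\tau_*(s)\ge\tau+\frac{49\,\tau}{153+(282\,s+744\,\omega_z^2/s)\,\tau} .
\label{lower}
\end{equation}

\subsection{Upper bound}

Write $\tau\cL=w(q)\cL_0$, where $\cL_0$ acts on velocities only. The number $c_\eta=(S,\cL_0^{-1}S)$ is the ratio of the exact hard-sphere viscosity to its first Chapman-Enskog approximation. Its published value is $1.01603$ \cite{Pekeris}, and we use $c_\eta\le1.0161$. This is the only numerical result taken from the literature in our derivations.

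For $0<b<1$ let $w_b=(1-b)^{-3/2}\exp[-bq^2/2(1-b)]$, so that $\langle w_b\rangle=1$ and $w_{1/2}=w$. We choose $\chi=\tau(w_b/w)\cL_0^{-1}S$, which is a local viscous response with an adjustable profile. Then
\begin{equation}
D(\chi)=\frac{c_\eta\tau}{[4b(1-b)]^{3/2}},\qquad Q\cL\chi=(w_b-1)S .
\end{equation}
The function $Q\cL\chi$ has squared norm $(1-b^2)^{-3/2}-1$. Its lowest Hermite component is $-(b/2)\wick{q^2Y_2}/\sqrt{12}$, with squared norm $3b^2/2$.

We decompose this component by frequency, using
\begin{align*}
q^2Y_2={}&2(E_z^2-C_z^2)-(E_\rho^2-C_\rho^2)\\
&+E_zE_\rho+3E_\rho C_z-3E_zC_\rho-C_zC_\rho .
\end{align*}
The first two terms have time averages $E_z^2$ and $-(E_\rho^2+\ell^2)/2$, whose Hermite polynomials have squared norms $4$ and $8$. Their remainders oscillate at $4\omega_z$ and $4\omega_\rho$, with squared norms $12$ and $8$. The last four terms have squared norms $2$, $18$, $18$ and $2$. Hence $\wick{q^2Y_2}=\sum_kJ_k$, with orthogonal terms satisfying $\cT^2J_k=-\omega_k^2J_k$ and $\|J_k\|^2=g_k$:
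\[
\begin{array}{c|cccccc}
\omega_k&0&2\omega_z&4\omega_z&2\omega_\rho&2\omega_\rho\pm2\omega_z&4\omega_\rho\\\hline
g_k&14&18&12&18&1\text{ each}&8
\end{array}
\]

For $\psi$ we take a linear combination of the $\cT J_k$. It has degree four and is odd in $\mathbf v$. The part linear in $\mathbf v$ is a collision invariant, and the rest has the form $\sum_iq_i\psi_i(\mathbf v)$ with cubic Hermite polynomials $\psi_i$.

For $\psi_i=\wick{A_{jkl}v_jv_kv_l}$ with symmetric $A$, we have $\|\psi_i\|^2=6|A|^2$. The corresponding $\Xi$ is the anisotropic part of $(3/\sqrt2)A_{jkl}u_ju_kV_l$, whose squared norm is at most $9|A|^2$. Since $\langle wq_iq_j\rangle=\delta_{ij}/2$, Eq.~(\ref{Xi}) gives $\tau D(\psi)\le\frac34\|\psi\|^2$.

With $s'=s+3/(4\tau)$, each frequency in Eq.~(\ref{var2}) requires minimizing $s'c^2/\omega_k^2+(1-c)^2/s$ over a coefficient $c$. The minimum is $1/(s+\omega_k^2/s')$. Thus
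\begin{equation}
\tau_*(s)\le\frac{c_\eta\tau}{[4b(1-b)]^{3/2}}+\frac{b^2}{48}\sum_k\frac{g_k}{s+\omega_k^2/s'}+\frac{R(b)}s ,
\label{upper}
\end{equation}
where $R(b)=(1-b^2)^{-3/2}-1-3b^2/2$. Letting $b\to0$ slowly as $\tau\to0$ shows that $\tau_*\to0$. Equation~(\ref{exact}) therefore reaches the hydrodynamic value $4\omega_z^2-\Delta$.

\subsection{Elongated limit}

For $\omega_\rho\gg\omega_z$ the remainder $R$ can be reduced. Let $\cT_\rho$ be the radial part of $\cT$, and let $\Pi$ average over the radial phase $\theta$. We add to $\psi$ the solution of $\cT_\rho\psi_\rho=(1-\Pi)Q\cL\chi$ with $\Pi\psi_\rho=0$. This is a fixed smooth function divided by $\omega_\rho$. Its only effect on Eq.~(\ref{var2}) in the limit is to replace $Q\cL\chi$ by $\Pi Q\cL\chi$.

Put $d=1-b^2\cos^2\theta$, and consider one radial degree of freedom before and after a rotation by $\theta$. The product of the two factors of $w_b$ has mean $d^{-1/2}$. With this product as weight, the two velocities have variance $1-b\sin^2\theta/d$ and covariance $(1-b^2)\cos\theta/d$. The overlap of $w_bS$ with its rotated image is therefore
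\[
\frac1{12\sqrt{1-b^2}}\Big[\frac8d+4\,\frac{b^2\sin^4\theta+(1-b^2)^2\cos^2\theta}{d^3}\Big].
\]
The $\theta$-averages of $1/d$, $\sin^4\theta/d^3$ and $\cos^2\theta/d^3$ equal $(1-b^2)^{-1/2}$ times $1$, $3/8$ and $(4-b^2)/[8(1-b^2)^2]$, respectively. Hence $\|\Pi w_bS\|^2=(10+b^2)/[12(1-b^2)]$. Subtracting $\|\Pi S\|^2=5/6$ leaves
\begin{equation}
\|\Pi Q\cL\chi\|^2=\frac{11}{12}\,\frac{b^2}{1-b^2}.
\end{equation}
The leading term agrees with $(14+18+12)b^2/48$ from the frequency decomposition. In the elongated limit Eq.~(\ref{upper}) thus holds with only the first three frequencies and with
\begin{equation}
R(b)=\frac{11}{12}\,\frac{b^4}{1-b^2}.
\end{equation}

\section{Results and discussion}

We evaluate the bounds at $s=2\omega_z$ in the elongated limit. With $x=2\omega_z\tilde\tau$ and $x_*=2\omega_z\kappa\tau_*$, Eq.~(\ref{exact}) reads $\Omega^2/\omega_z^2=4-1.6/(1+x_*)$. Equations~(\ref{lower}) and (\ref{upper}) become $x_-\le x_*\le x_+$, where
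\begin{align}
x_-={}&x+\frac{49x}{153+390x},\label{xm}\\
x_+={}&\frac{c_\eta x}{[4b(1-b)]^{3/2}}+\frac{11}{10}\frac{b^4}{1-b^2}\nonumber\\
&+\frac{b^2}{20}\Big[7+\frac{90x+81}{20x+9}+\frac{60x+54}{50x+9}\Big].\label{xp}
\end{align}
Table~\ref{tab} lists the resulting intervals. Their half-width is $1.1\%$ or less, and the Gaussian value lies below each of them.

\begin{table}[b]
\caption{Effective frequency $\Omega(2\omega_z)/\omega_z$ in the elongated limit. The bounds follow from Eqs.~(\ref{xm}) and (\ref{xp}) and are rounded outwards.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$2\omega_z\tilde\tau$&$b$&Gaussian&lower bound&upper bound\\\hline
0.1&1/4&1.595&1.605&1.641\\
0.3&1/3&1.664&1.678&1.708\\
1&2/5&1.789&1.798&1.812\\
3&9/20&1.897&1.900&1.905
\end{tabular}
\end{ruledtabular}
\end{table}

A uniform error bound follows from the single choice $b=0.3$. The bracket in Eq.~(\ref{xp}) never exceeds $22$, so $x_*\le1.32x+0.109$. Consequently
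\[
\frac{\Omega^2}{\Omega_G^2}-1=\frac{1.6\,(x_*-x)}{(1+x_*)(2.4+4x)}\le\frac{0.1744+0.512x}{2.66+7.6x}<0.068 .
\]
At every density we therefore have
\begin{equation}
\Omega_G(2\omega_z)<\Omega(2\omega_z)<1.035\,\Omega_G(2\omega_z).
\end{equation}
This quantifies the accuracy of the formula used in Ref.~\cite{Buggle}.

The crossover point is given by $x_*=1$, which has a solution by continuity. The function $x_-$ increases with $x$, and $x_-(0.92)>1.008$. For $b=0.4$ the first term of $x_+$ has slope $1.08$ and the last has slope above $-0.3$, so $x_+$ increases as well. Moreover,
\[
x_+(0.78)<0.8427+0.0336+0.1220<1 .
\]
Every solution of $x_*=1$ thus satisfies
\begin{equation}
0.78<2\omega_z\tilde\tau_0<0.92 .
\label{point}
\end{equation}
The crossover density is between $8\%$ and $29\%$ higher than the Gaussian theory predicts. For the finite ratio $\omega_\rho/\omega_z\approx22.5$ of Ref.~\cite{Buggle}, Eqs.~(\ref{lower}) and (\ref{upper}) give $0.74<2\omega_z\tilde\tau_0<0.92$ \cite{Note}.

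These intervals are compatible with the measured value, given the $30\%$ uncertainty of its density calibration. A calibration at the level of a few percent would reveal the shift. It would suffice to record the trace after a small step in $\omega_z$, take its Laplace transform and use Eq.~(\ref{Omega}). The second inequality in Eq.~(\ref{steep}) can be tested with relative densities alone.

Equations~(\ref{longer}) and (\ref{steep}) show that the Gaussian relaxation time is too short in every axially symmetric harmonic trap, which is the trend seen in the simulations of Ref.~\cite{GZDS}. The bounds at real $s$ also measure the size of this effect at real frequencies. Since $1/\tau_*$ is analytic and bounded by $1/\tau$ for $\mathrm{Re}\,s>0$, the Poisson formula gives
\begin{equation}
\frac1{\tau_*(s)}=\frac1\pi\int_{-\infty}^{\infty}\frac{s\,d\omega}{s^2+\omega^2}\,\mathrm{Re}\frac1{\tau_*(0^+-i\omega)} .
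\end{equation}
Equations~(\ref{lower}) and (\ref{upper}) thus bracket a Lorentzian average of the relaxation rate of the driven gas.

Our results concern linear response in a harmonic trap, with classical statistics and a constant cross section. Anharmonic shifts are not included. The numerical intervals refer to the crossover point as defined by Eq.~(\ref{Omega}). They are not bounds on the parameters of a damped-cosine fit, which depend on the fit window when the trace is not of that form. We have not evaluated the coefficients of Eq.~(\ref{cf}) numerically.

\section{Summary and Conclusions}

We have derived the exact crossover law for the $M=0$ shape oscillation of a trapped Boltzmann gas. For commensurate traps and non-resonant driving, one density-independent probability distribution describes the whole passage from collisionless to hydrodynamic flow. The usual formula replaces this distribution by a single point. As a result it underestimates the relaxation time and makes the crossover too steep. The exact response has geometrically convergent expansions at all densities. In an elongated trap, closed-form bounds limit the error of the usual effective frequency at $s=2\omega_z$ to $3.5\%$ and move the crossover point from $2\omega_z\tilde\tau_0=1$ to a value between $0.78$ and $0.92$.

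\end{document}
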